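\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}{\bf Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cl}{\mathcal}
\newcommand{\wh}{\widehat}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}
\numberwithin{equation}{section}

\title{Local times of intersecting regenerative sets, Wick products\\ and a characterization of Hermite processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bai represented Hermite processes, in law, as multiple Wiener-It\^o integrals of the local time of intersecting stationary stable regenerative sets. We prove an almost sure version for arbitrary stationary regenerative sets, which may be dependent and have different laws. The integral equals the Wick product of the associated Gaussian noises, and this product exists exactly when the sets intersect. We also prove a converse: in Dobrushin's class of self-similar processes of order $p\ge2$, only Hermite processes have an almost sure representation by intersections of closed sets with gaps. Generalized Hermite processes with unequal exponents have no such representation even in law.
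\end{abstract}

\textbf{MSC Classification (2020)}: 60G18, 60G51, 60J55.

\section{Introduction}

Hermite processes are the limits in the non-central limit theorems of Dobrushin and Major \cite{DM} and Taqqu \cite{Taqqu}. They belong to the family
\begin{equation}\label{eq:gen}
Z(t)=\int_{\R^p}'\Big(\int_0^t\prod_{j=1}^p(s-y_j)_+^{\beta_j/2-1}ds\Big)B(dy_1)\cdots B(dy_p),\quad t\ge0,
\end{equation}
where $B$ is a Brownian motion on $\R$ and
\begin{equation}\label{eq:beta}
\beta_1,\ldots,\beta_p\in(0,1),\qquad \beta_*:=1-\sum_{j=1}^p(1-\beta_j)>0.
\end{equation}
The process $Z$ has stationary increments and is self-similar with index $H=(1+\beta_*)/2$. It is a \emph{Hermite process} when all the $\beta_j$ have a common value $\beta$. Unequal exponents give the non-symmetric Rosenblatt process \cite{MT} and its higher-order analogues. These are examples of generalized Hermite processes \cite{BT}, which in turn lie in a class going back to Dobrushin \cite{Dob}.

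Hermite processes have several other representations, including one on a finite time interval; see \cite{PT}. Bai \cite[Theorem 3.1]{Bai} found a geometric one. He showed that a Hermite process has the same finite-dimensional distributions as a multiple of
\begin{equation}\label{eq:Bai}
\int_{E^p}'L_t\Big(\bigcap_{j=1}^pR(x_j)\Big)W(dx_1)\cdots W(dx_p).
\end{equation}
Here $R$ is a stationary $\beta$-stable regenerative set on a measure space $E$, $L_t$ is Kingman's local time, and $W$ is a Gaussian random measure. His proof uses a random covering construction of $R$. Related models and their limit theorems are studied in \cite{BOW,BaiFlow,BW}.

The link between Wick powers and intersection local times is classical for symmetric Markov processes \cite{Wolpert,Dynkin,Rosen}. It was used in \cite{BGT,Tre} to obtain Hermite processes as limits of systems of symmetric stable particles. Treszczotko \cite{Tre} also obtained the non-symmetric Rosenblatt process, but with an interaction at a distance in place of intersections.

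This paper answers two questions about the scope of \eqref{eq:Bai}. The first is which regenerative sets can be used. Theorem \ref{Thm:rep} allows all of them, provided only that they intersect, and replaces equality in law by an almost sure identity. The second is which self-similar processes can be represented. Theorem \ref{Thm:char} shows that in Dobrushin's class only Hermite processes have an almost sure representation of this kind, even if the sets are not regenerative and the functional is not a local time. For the family \eqref{eq:gen} the same holds for representations in law.

Section \ref{Sec:pre} gives the background, Section \ref{Sec:main} the statements, and Section \ref{Sec:pf} the proofs.

\section{Preliminaries}\label{Sec:pre}

\subsection{Multiple Wiener-It\^o integrals}

Our reference is \cite{Janson}. Let $W$ be a Gaussian random measure on $E$ with $\sigma$-finite control measure $\mu$, and let $I_p=I_p^W$ be its $p$-fold integral. We have $I_p(g_1\otimes\cdots\otimes g_p)=\wick{I_1(g_1)\cdots I_1(g_p)}$, and this Wick product does not depend on the ambient Gaussian space. Also
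\begin{equation}\label{eq:norm}
\E I_p(g)^2\le p!\,\|g\|^2,\qquad\text{and}\qquad \E I_p(g)^2\ge\|g\|^2\ \text{ if }g\ge0.
\end{equation}
For jointly Gaussian Brownian motions $B_1,\ldots,B_p$, the integral $\int'g\,B_1(dy_1)\cdots B_p(dy_p)$ is the bounded linear extension of $g_1\otimes\cdots\otimes g_p\mapsto\wick{I_1^{B_1}(g_1)\cdots I_1^{B_p}(g_p)}$.

We need two facts on what the law of a chaos variable determines. First, if the highest nonzero component in the chaos expansion of $X$ has order $n\ge1$, then
\begin{equation}\label{eq:tail}
e^{-c_1x^{2/n}}\le\mathbb P(|X|>x)\le e^{-c_2x^{2/n}}
\end{equation}
for large $x$ and some $c_1,c_2>0$ \cite[Theorem 6.12]{Janson}. So the law determines $n$. The second fact is the following.

\begin{Lem}\label{Lem:LDP}
Suppose that $(I^W_{d_n}(g_n))_{n\ge1}$ and $(I^{W'}_{d_n}(g_n'))_{n\ge1}$ have the same law, where $W,W'$ have control measures $\mu,\mu'$. For every $h\in L^2(\mu)$ there is $h'\in L^2(\mu')$ with $\|h'\|\le\|h\|$ and $\langle g_n',h'^{\otimes d_n}\rangle=\langle g_n,h^{\otimes d_n}\rangle$ for all $n$.
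\end{Lem}

\begin{proof}
By \cite[Section 3]{HW}, which extends results of Borell and Ledoux \cite{Ledoux}, the vectors $(\epsilon^{d_n}I_{d_n}(g_n))_{n\le N}$ satisfy a large deviation principle with speed $\epsilon^{-2}$ and rate function
\[
z\mapsto\inf\{\|h\|^2/2:\ \langle g_n,h^{\otimes d_n}\rangle=z_n,\ n\le N\}.
\]
The maps $h\mapsto\langle g_n,h^{\otimes d_n}\rangle$ are weakly continuous on balls. Hence finite infima are attained and the rate function is lower semicontinuous, so it is determined by the law. Thus the set of $h'$ that work for $n\le N$ is nonempty and weakly compact. Intersect these sets over $N$.
\end{proof}

\subsection{Regenerative sets and local times}

We refer to \cite{Bertoin,FFM}. Let $\sigma$ be a subordinator, possibly killed (sent to $\infty$), with Laplace exponent
\[
\Phi(\lambda)=\kappa+d\lambda+\int_{(0,\infty)}(1-e^{-\lambda x})\Pi(dx),\qquad\Phi\not\equiv0.
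\]
Its closed range is a \emph{regenerative set}. We write $P_\Phi$ for its law on the space $\mathbf F$ of closed subsets of $[0,\infty)$ with the Fell topology. An intersection of independent regenerative sets is regenerative \cite{FFM}. The renewal measure $U$ has Laplace transform $1/\Phi$, and
\[
\pi(dx)=d\,\delta_0(dx)+\big(\kappa+\Pi((x,\infty))\big)dx
\]
has Laplace transform $\Phi(\lambda)/\lambda$. Hence $\pi*U$ is Lebesgue measure on $[0,\infty)$.

Let $V$ have distribution $\pi$, independently of $\sigma$. Let $F^\circ$ be the set of finite values of $V+\sigma$, let $F$ be its closure, and let $Q_\Phi$ be the $\sigma$-finite distribution of $F$. Since $Q_\Phi(F\cap[0,t]\ne\emptyset)=\pi([0,t])<\infty$, the measure $Q_\Phi$ determines $\Phi$. \emph{Distributions of closed sets are always compared on the nonempty sets only.}

\begin{Def}
A measurable map $R:E\to\mathbf F$ is a \emph{stationary regenerative set with exponent $\Phi$} if its distribution under $\mu$ is $Q_\Phi$.
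\end{Def}

Kingman's local time functional \cite{Kingman} is
\[
L^\Phi(F)=\limsup_{n\to\infty}\frac{\Leb(F+[-\frac1{2n},\frac1{2n}])}{\pi([0,1/n])},\qquad L_t^\Phi(F)=L^\Phi(F\cap[0,t]).
\]
We write $L^{(\beta)}$ when $\Phi(\lambda)=\lambda^\beta$. For almost every $F$ there is a Radon measure $\ell$ with support $F$ such that $\ell([a,b])=L^\Phi(F\cap[a,b])$ for all $a\le b$. Let $\Lambda$ be the occupation measure of $V+\sigma$.
\begin{itemize}
\item If $\Phi$ is unbounded, then $\ell=\Lambda$, and $\ell$ has no atoms. Indeed, $\sigma([0,r])+[0,\epsilon]$ has length $\epsilon+dr+\int_0^\epsilon N_r(x)dx$, where $N_r(x)$ counts the jumps larger than $x$ up to time $r$. When $\Pi$ is infinite, $N_r(x)\sim r\Pi((x,\infty))$ as $x\downarrow0$.
\item If $\Phi$ is bounded, then $F$ is discrete and $\ell$ is its counting measure divided by $\Phi(\infty)$. This is the conditional expectation of $\Lambda$ given $F$.
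\end{itemize}
Write $\ell(\phi)=\int\phi\,d\ell$. In both cases the Markov property gives
\begin{equation}\label{eq:mom}
Q_\Phi[\ell(\phi)]=\int\phi(s)ds,\qquad Q_\Phi[\ell(\phi)^2]\le2\iint\phi(s)\phi(s+x)U(dx)ds,
\end{equation}
with equality in the second relation when $\Phi$ is unbounded.

Put $\tau_aF=(F\cap[a,\infty))-a$. The next lemma is classical, see \cite{FT}. We include a proof that covers killing.

\begin{Lem}\label{Lem:inv}
\begin{enumerate}[(a)]
\item $Q_\Phi$ is invariant under each $\tau_a$. Under $Q_\Phi$, the sets $F\cap[0,T]$ and $T-(F\cap[0,T])$ have the same distribution.
\item If $\pi'$ is a Radon measure and the image of $\pi'\times P_\Phi$ under $(v,F)\mapsto v+F$ is invariant under each $\tau_a$, then $\pi'$ is a multiple of $\pi$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) On $[0,\infty)^n$, the $n$-th moment measure of $\Lambda$ is the sum of $ds_1U(ds_2-s_1)\cdots U(ds_n-s_{n-1})$ over the $n!$ orderings of the coordinates. On $\R^n$ this sum is invariant under a common translation or reflection of the coordinates. It gives $[a,a+T]^n$ mass at most $n!\,T\,U([0,T])^{n-1}$. So the moments determine the distribution of $\Lambda|_{[a,a+T]}$ on the event, of finite measure, that this restriction is nonzero. This proves both invariances for $\Lambda$.

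It remains to check that $\Lambda|_{[a,b]}$ has support $F\cap[a,b]$ a.e., for fixed $a<b$. This is clear if $F$ is discrete. Otherwise it can fail only if $a$ or $b$ is a positive endpoint of a gap of $F$. The measure of the event that $s>0$ is such an endpoint does not depend on $s$, by the invariance of $\Lambda$. It is zero because there are only countably many gaps.

(b) The mean measure $\pi'*U$ of $\ell$ is shift invariant, so it is a multiple of Lebesgue measure. Take Laplace transforms.
\end{proof}

\section{Main results}\label{Sec:main}

Let $R_1,\ldots,R_p$ be stationary regenerative sets on $(E,\mu)$ with exponents $\Phi_1,\ldots,\Phi_p$. Nothing is assumed about their joint distribution; in particular they may coincide. We say that they \emph{intersect} if $R_*(x_1,\ldots,x_p):=\bigcap_jR_j(x_j)$ is nonempty on a set of positive $\mu^p$-measure. Define
\[
X_j(t)=\int_EL_t^{\Phi_j}(R_j(x))W(dx),\qquad
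Z_\epsilon(t)=\int_0^t\wick{\prod_{j=1}^p\frac{X_j(s+\epsilon)-X_j(s)}{\epsilon}}\,ds .
\]
Each $X_j$ is Gaussian with stationary increments. The $L^2$ limit of $Z_\epsilon$, when it exists, is the integrated Wick product of the noises $\dot X_j$.

\begin{Thm}\label{Thm:rep}
\begin{enumerate}[(a)]
\item If the sets intersect, then $R_*$ is a stationary regenerative set on $(E^p,\mu^p)$ with some exponent $\Phi_*$, and for every $t\ge0$,
\begin{equation}\label{eq:rep}
\lim_{\epsilon\downarrow0}Z_\epsilon(t)=\int_{E^p}'L_t^{\Phi_*}\Big(\bigcap_{j=1}^pR_j(x_j)\Big)W(dx_1)\cdots W(dx_p)\quad\text{in }L^2.
\end{equation}
\item If they do not intersect, then $\E Z_\epsilon(t)^2\to\infty$ as $\epsilon\downarrow0$, for every $t>0$.
\end{enumerate}
\end{Thm}

\begin{Cor}\label{Cor:stable}
Let $\Phi_j(\lambda)=\lambda^{\beta_j}$, with $\beta_j$ as in \eqref{eq:beta}. On an extension of the probability space there are Brownian motions $B_j$, jointly Gaussian with $W$, with $B_i=B_j$ whenever $R_i=R_j$, such that for every $t\ge0$, almost surely,
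\[
\int_{E^p}'L_t^{(\beta_*)}\Big(\bigcap_{j=1}^pR_j(x_j)\Big)\prod_{j=1}^pW(dx_j)
=C\int_{\R^p}'\Big(\int_0^t\prod_{j=1}^p(s-y_j)_+^{\beta_j/2-1}ds\Big)\prod_{j=1}^pB_j(dy_j).
\]
Here $C=\Gamma(\beta_*)^{-1}\prod_j\big(\Gamma(\beta_j)/\mathrm B(\beta_j/2,1-\beta_j)\big)^{1/2}$, and $\mathrm B$ is the beta function.
\end{Cor}

\begin{Rem}
The case $R_1=\cdots=R_p$ gives \cite[Theorem 3.1(a)]{Bai}, where the control measure is $\Gamma(2-\beta)\mu$. Part (b) of that theorem follows by restricting $\mu$ to $\{R_1\cap[0,T]\neq\emptyset\}$ and normalizing. The Brownian motion constructed in the proof does not depend on $p$, so the Hermite processes of all orders $p<1/(1-\beta)$ are represented jointly.
\end{Rem}

\begin{Rem}
Every nonzero completely monotone $u$ that is integrable at $0$ is a renewal density \cite[Theorem 7.3]{SSV}. If $R_1=\cdots=R_p$ has this density and $u^p$ is integrable at $0$, then $\E Z_\epsilon(t)^2$ stays bounded by Jensen's inequality. So \eqref{eq:rep} represents the $p$-th Wick power of the noise with covariance $u(|s-t|)$. For example,
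\[
u(x)=\int_0^\infty(y(x+y))^{\beta/2-1}e^{-c(x+2y)}dy
\]
gives tempered Hermite processes \cite{Sab}, and $u(x)=\log(1+1/x)$ gives all Wick powers of a log-correlated noise. For analytic criteria for intersection, see \cite{Hawkes,Bertoin,KX}; our proof uses none.
\end{Rem}

We turn to the converse. Write $\wh f(\lambda)=\int e^{i\langle\lambda,y\rangle}f(y)dy$ and $\Sigma\lambda=\sum_j\lambda_j$. By \emph{Dobrushin's class} of order $p$ we mean the processes
\begin{equation}\label{eq:Dob}
Z(t)=I_p^B(f_t),\qquad\wh f_t(\lambda)=\frac{e^{it\Sigma\lambda}-1}{i\Sigma\lambda}G(\lambda),\qquad0<\int_{\R^p}\frac{|G(\lambda)|^2}{1+(\Sigma\lambda)^2}d\lambda<\infty,
\end{equation}
where $G$ is symmetric, positively homogeneous of real degree $1-H-p/2$, and Hermitian: $G(-\lambda)=\overline{G(\lambda)}$. These processes are $H$-self-similar with stationary increments. The class contains the generalized Hermite processes of \cite{BT} and their fractionally filtered versions, so every $H\in(0,1)$ occurs.

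\begin{Def}\label{Def:int}
Kernels $k_t\in L^2(\mu^p)$, $0\le t\le1$, are of \emph{intersection type} if there is a measurable $R:E\to\mathbf F$ with $\mu([0,1]\subset R)=0$ such that, for all $s<t$,
\[
k_t=k_s\quad\mu^p\text{-a.e. on }\Big\{[s,t]\cap\bigcap_{j=1}^pR(x_j)=\emptyset\Big\}.
\]
\end{Def}

Thus the sets need only have a gap, and the kernel need only stay constant off their intersection. Without the gap condition every family would qualify. The kernels in \eqref{eq:rep} qualify whenever the $\Phi_j$ have no drift: take $R=\bigcup_jR_j$.

\begin{Thm}\label{Thm:char}
Let $p\ge2$.
\begin{enumerate}[(a)]
\item For $Z$ as in \eqref{eq:Dob}, the following are equivalent.
\begin{enumerate}[(i)]
\item On an extension of the probability space there is a Gaussian random measure $W$, jointly Gaussian with $B$, such that $Z(t)=I_p^W(k_t)$ a.s.\ for $0\le t\le1$, with kernels of intersection type.
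\item For some real $C,\theta$ and some $\beta\in(1-1/p,1)$, we have $G(\lambda)=C\prod_je^{i\theta\sgn\lambda_j}|\lambda_j|^{-\beta/2}$ a.e.
\end{enumerate}
In that case $Z$ is a multiple of a Hermite process.
\item The process \eqref{eq:gen} has the same finite-dimensional distributions on $[0,1]$ as some $(I_p^W(k_t))$ with kernels of intersection type if and only if $\beta_1=\cdots=\beta_p$.
\end{enumerate}
\end{Thm}

\begin{Rem}
Kernels on $E=(0,1)$ with $k_t=0$ outside $(0,t]^p$ are of intersection type, with $R(x)=[x,1]$. So the finite time interval representation also characterizes Hermite processes in these classes. In particular, the non-symmetric Rosenblatt process has no such representation, even in law.
\end{Rem}

\begin{Rem}
For general $G$ we do not know whether the almost sure identity in (a) can be weakened to equality in law. The proof of (b) uses the product form of the kernel.
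\end{Rem}

\section{Proofs}\label{Sec:pf}

Constants $c,C$ may vary between formulas.

\subsection{The Palm measure of an intersection}

It is classical that a regenerative set, seen from a point sampled by its local time, splits into independent halves; see \cite{Kal,FT}. We show that at a typical point of an intersection all $2p$ halves are independent.

\begin{Lem}\label{Lem:regen}
Let $A$ be a random Radon measure carried by $F^\circ$, such that $A([0,t])$ is a measurable function of $(t,F\cap[0,t])$. For measurable $g,g'\ge0$,
\[
Q_\Phi\int g(s,F\cap[0,s])\,g'(\tau_sF)\,A(ds)=P_\Phi[g']\;Q_\Phi\int g(s,F\cap[0,s])\,A(ds).
\]
\end{Lem}

\begin{proof}
Fix $V$. For $r>0$ let $S_r=\inf\{t:A([0,t])\ge r\}$ and $T_r=\inf\{q:V+\sigma(q)\ge S_r\}$. The path up to time $q$ determines $F\cap[0,V+\sigma(q)]$, so $T_r$ is a stopping time. The event
\[
\{S_r\in F^\circ\}=\{V+\sigma(T_r)=S_r<\infty\}
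\]
is determined by the path up to $T_r$. On this event so are $S_r$ and $F\cap[0,S_r]$, while $\tau_{S_r}F$ is the closed range of $\sigma(T_r+\cdot)-\sigma(T_r)$. Apply the strong Markov property and the identity $\int\psi\,dA=\int_0^\infty\psi(S_r)1\{S_r\in F^\circ\}dr$.
\end{proof}

Write $P_j=P_{\Phi_j}$, $Q_j=Q_{\Phi_j}$ and $Q=Q_1\times\cdots\times Q_p$. Let $F_1,\ldots,F_p$ be the coordinates, realized with their subordinators, let $\ell_j$ be their local time measures, and put $F_*=\bigcap_jF_j$. Let $P_j^s$ be the law of $((s-K')\cup(s+K))\cap[0,\infty)$, where $K,K'$ are independent with law $P_j$.

\begin{Lem}\label{Lem:Palm}
If $Q(F_*\ne\emptyset)>0$, then $F_*$ has distribution $Q_{\Phi_*}$ for some $\Phi_*$. Its local time measure $\ell_*$ satisfies, for measurable $h_j\ge0$,
\begin{equation}\label{eq:Palm}
Q\Big[\ell_*([0,t])\prod_{j=1}^ph_j(F_j)\Big]=\int_0^t\prod_{j=1}^pP_j^s[h_j]\,ds.
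\end{equation}
\end{Lem}

\begin{proof}
We first show that, almost everywhere,
\begin{equation}\label{eq:left}
\text{every point of }F_*\setminus F_i^\circ\text{ is a limit from the left of other points of }F_*.
\end{equation}
Fix $F_i$. The set $F_i\setminus F_i^\circ$ is countable, and each point $x$ in it is the limit of a strictly increasing sequence $x_n\in F_i$. For $j\ne i$ and small $\delta$, stationarity gives
\[
Q_j(x\in F_j,\ x-\delta\notin F_j)=Q_j\int_1^21\{s\in F_j,\ s-\delta\notin F_j\}ds.
\]
This tends to $0$ with $\delta$, by continuity of translations in $L^1$ and dominated convergence. Since $Q_j(x\in F_j)<\infty$, the $\prod_{j\neq i}Q_j$-measure of $\{x\in F_*,\,x_n\notin F_*\}$ tends to $0$. Fatou's lemma gives \eqref{eq:left}.

In particular $V_*=\min F_*$ lies in every $F_i^\circ$. For $i=1,\ldots,p$ in turn, fix the other sets and apply Lemma \ref{Lem:regen} to $F_i$ with $A=\delta_{V_*}$ (and $A=0$ if $F_*=\emptyset$). This shows that $(V_*,\tau_{V_*}F_1,\ldots,\tau_{V_*}F_p)$ has distribution $\pi'\times P_1\times\cdots\times P_p$ for a nonzero Radon measure $\pi'$. So $F_*$ is a regenerative set with an independent shift. Its distribution is invariant under each $\tau_a$. By Lemma \ref{Lem:inv}(b) it equals $cQ_\Phi=Q_{c\Phi}$ for some $\Phi$ and $c>0$. Put $\Phi_*=c\Phi$.

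The measure $\ell_*$ is carried by each $F_i^\circ$. If $\ell_*$ has no atoms, this holds because $F_i\setminus F_i^\circ$ is countable. If $F_*$ is discrete, it follows from \eqref{eq:left}.

Fix $T>t$ and consider the finite measure $\nu=1_{[0,T]}(s)\,\ell_*(ds)\,dQ$. Put $F_j^+=(F_j\cap[s,T])-s$ and $F_j^-=s-(F_j\cap[0,s])$. In an integral
\[
\int g(s)\prod_{j=1}^pg_j^+(F_j^+)g_j^-(F_j^-)\,d\nu ,
\]
Lemma \ref{Lem:regen} with $A=\ell_*$ lets us replace any factor $g_j^+(F_j^+)$ by $\int g_j^+(K\cap[0,T-s])P_j(dK)$, a function of $s$ alone.

The functional $L^{\Phi_*}$ is invariant under reflections. Hence, by Lemma \ref{Lem:inv}(a), the reflection $x\mapsto T-x$ preserves the $\nu$-distribution of $(s,(F_j\cap[0,T])_j)$. It exchanges $F_j^+$ and $F_j^-$. So we may also replace $g_j^-(F_j^-)$ by $\int g_j^-(K\cap[0,s])P_j(dK)$.

After $2p$ replacements only a function of $s$ remains, and the $s$-marginal of $\nu$ is Lebesgue measure by \eqref{eq:mom}. This proves \eqref{eq:Palm} when each $h_j$ depends only on $F_j\cap[0,T]$. Since $T$ is arbitrary, a monotone class argument finishes the proof.
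\end{proof}

\subsection{Proofs of Theorem \ref{Thm:rep} and Corollary \ref{Cor:stable}}

\begin{proof}[Proof of Theorem \ref{Thm:rep}]
Composition with $(R_1(x_1),\ldots,R_p(x_p))$ embeds $L^2(Q)$ isometrically in $L^2(\mu^p)$, with the value $0$ where some set is empty. Under this embedding $Z_\epsilon(t)=I_p(k_t^\epsilon)$, where
\[
k_t^\epsilon=\epsilon^{-p}\int_0^t\prod_{j=1}^p\ell_j((s,s+\epsilon])\,ds.
\]
By \eqref{eq:mom} this is a Bochner integral in $L^2(Q)$.

(a) The first assertion is in Lemma \ref{Lem:Palm}. By \eqref{eq:norm} it suffices to prove that $k_t^\epsilon\to k_t:=\ell_*([0,t])$ in $L^2(Q)$. Note that $k_t\in L^2(Q)$ by \eqref{eq:mom}.

For $h\in L^2(Q_j)$ put $\tilde h(s)=P_j^s[h]$. Formula \eqref{eq:Palm}, for one set and for $p$ sets, shows that $\tilde h$ is locally integrable and that
\begin{equation}\label{eq:dual}
\langle\ell_j(\phi),h\rangle=\int\phi\tilde h\,ds,\qquad\langle k_t,h_1\otimes\cdots\otimes h_p\rangle=\int_0^t\prod_j\tilde h_j\,ds,
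\end{equation}
for bounded $\phi$ with compact support in $[0,\infty)$. Let $\cl H_j$ be the closed span of the $\ell_j(\phi)$. If $h\perp\cl H_j$, then $\tilde h=0$ a.e. Hence $k_t\in\cl H_1\otimes\cdots\otimes\cl H_p$. The same is clearly true of $k_t^\epsilon$.

For $a\ge0$ the map $\ell_j(\phi)\mapsto\ell_j(\phi(\cdot-a))$ extends to an isometry $S_a^j$ of $\cl H_j$, by stationarity. It is strongly continuous in $a$, by \eqref{eq:mom}. The first identity in \eqref{eq:dual} shows that its adjoint changes $\tilde h$ into $\tilde h(\cdot+a)$. Therefore, for $h_j\in\cl H_j$,
\[
\big\langle(S^1_{a_1}\otimes\cdots\otimes S^p_{a_p})k_t,\ h_1\otimes\cdots\otimes h_p\big\rangle=\int_0^t\prod_j\tilde h_j(s+a_j)\,ds.
\]
The average of the right side over $a\in[0,\epsilon]^p$ is $\langle k_t^\epsilon,h_1\otimes\cdots\otimes h_p\rangle$. Thus
\[
k_t^\epsilon=\epsilon^{-p}\int_{[0,\epsilon]^p}(S^1_{a_1}\otimes\cdots\otimes S^p_{a_p})k_t\,da\longrightarrow k_t.
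\]

(b) Let $D_\epsilon$ be the event that, for some $s\in[0,t]$, every $F_j$ meets $[s,s+\epsilon]$. These events have finite measure. By compactness they decrease to the null event $\{F_*\cap[0,t]\ne\emptyset\}$. The kernel $k_t^\epsilon$ is nonnegative, vanishes off $D_\epsilon$, and has integral $t$. By \eqref{eq:norm} and the Cauchy-Schwarz inequality,
\[
\E Z_\epsilon(t)^2\ge\|k_t^\epsilon\|^2\ge t^2/Q(D_\epsilon)\to\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:stable}]
Put $u_j(x)=|x|^{\beta_j-1}/\Gamma(\beta_j)$ and $u_j^\epsilon(x)=\epsilon^{-2}\int_0^\epsilon\int_0^\epsilon u_j(x+a-b)\,da\,db$. Then $u_j^\epsilon\le Cu_j$. By \eqref{eq:mom} and dominated convergence,
\[
\|k_t^\epsilon\|^2=\int_0^t\!\!\int_0^t\prod_ju_j^\epsilon(s-s')\,ds\,ds'\longrightarrow2\int_0^t\!\!\int_0^s\prod_ju_j(x)\,dx\,ds<\infty.
\]
So the sets intersect, and the limit is $\|k_t\|^2$. It is $o(t)$ as $t\to0$, whereas a bounded $\Phi_*$ would give $\|k_t\|^2\ge t/\Phi_*(\infty)$. Thus $\Phi_*$ is unbounded, and by \eqref{eq:mom} its renewal density is $\prod_ju_j$. It follows that
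\[
L^{\Phi_*}=\frac{\Gamma(\beta_*)}{\prod_j\Gamma(\beta_j)}L^{(\beta_*)}.
\]

Let $g_{j,t}(y)=(\Gamma(\beta_j)\mathrm B(\beta_j/2,1-\beta_j))^{-1/2}\int_0^t(s-y)_+^{\beta_j/2-1}ds$. Then $\langle g_{j,s},g_{j,t}\rangle=\E X_j(s)X_j(t)$. Define $I_1^{B_j}$ on the closed span of these functions by $g_{j,t}\mapsto X_j(t)$. On the orthogonal complement use an independent isonormal process, the same one for equal sets.

Now $Z_\epsilon(t)$ is the integral, against $B_1,\ldots,B_p$, of a constant times the average of the translates of the kernel in \eqref{eq:gen} by $a\in[0,\epsilon]^p$. These averages converge in $L^2(\R^p)$. Comparison with \eqref{eq:rep} gives the identity and the constant.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:char}(a)}

Assume (ii). The Fourier multipliers $e^{i\theta\sgn\lambda}$ are orthogonal operators on real $L^2(\R)$. So $Z$ is a multiple of a Hermite process driven by a Brownian motion that spans the same Gaussian space as $B$. Corollary \ref{Cor:stable} supplies a joint Gaussian law for that Brownian motion and $W$, which gives (i).

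Now assume (i). The idea behind the proof is the antilocality of fractional powers (compare \cite{SG}): a function and its image cannot in general vanish on a common interval. We need a form of it for arbitrary dilation invariant spaces of multipliers.

Below, $O$ denotes a bounded open interval in $(0,\infty)$. For $O\subset(0,1)$ put $E_O=\{x:R(x)\cap O\ne\emptyset\}$. Definition \ref{Def:int} gives
\begin{equation}\label{eq:EO}
k_t-k_s=0\ \text{ a.e.\ off }(E_O)^p\ \text{ for }s,t\in O,\qquad\mu\Big(\bigcap_OE_O\Big)=0,
\end{equation}
where the intersection is over $O\subset(0,1)$ with rational endpoints.

\medskip\noindent\emph{Step 1: a total set of annihilators.}
Let $\cl N_O$ be the space of real $h\in L^2(\R)$ such that $\int(f_t-f_s)(y,\cdot)h(y)dy=0$ for all $s,t\in O$. We claim that
\begin{equation}\label{eq:total}
\textstyle\bigcup_{O\subset(0,1)}\cl N_O\ \text{ is total in }L^2(\R).
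\end{equation}
Let $\cl G$ be the Gaussian space spanned by $B$ and $W$. Let $\cl G_O$ be the orthogonal complement of $I_1^W(L^2(E_O))$ in $\cl G$. By \eqref{eq:EO} the union of the $\cl G_O$ is total in $\cl G$. For $\xi\in\cl G_O$ define $h$ by $\langle h,g\rangle=\E[\xi I_1^B(g)]$. These functions $h$ are then total in $L^2(\R)$. For $s,t\in O$ and $g_2,\ldots,g_p\in L^2(\R)$, the two representations of $Z$ give
\[
0=\E\big[(Z(t)-Z(s))\,\wick{\xi I_1^B(g_2)\cdots I_1^B(g_p)}\big]=p!\,\langle f_t-f_s,h\otimes g_2\otimes\cdots\otimes g_p\rangle.
\]
So $h\in\cl N_O$, which proves \eqref{eq:total}.

\medskip\noindent\emph{Step 2: a space of multipliers.}
Let $\cl M=L^2(\R,(1+\lambda^2)^{-1}d\lambda)$. Let $\cl V$ be the closed subspace of those $m\in\cl M$ with
\begin{equation}\label{eq:V}
\int\wh\phi\,m\,\overline{\wh h}\,d\lambda=0\quad\text{for all }O,\ h\in\cl N_O,\ \phi\in C_c^\infty(O).
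\end{equation}
Homogeneity of $G$ shows that $h\in\cl N_O$ implies $h(\cdot/c)\in\cl N_{cO}$. So $\cl V$ is dilation invariant. It is also invariant under $m\mapsto\overline{m(-\cdot)}$. Moreover,
\begin{equation}\label{eq:slice}
G(\cdot,w)\in\cl V\quad\text{for a.e. }w\in\R^{p-1}.
\end{equation}
Indeed, $G(\cdot,w)\in\cl M$ for a.e.\ $w$, by \eqref{eq:Dob}. The kernel $-\int\phi'(t)f_t\,dt$ has Fourier transform $\wh\phi(\Sigma\lambda)G(\lambda)$. Hence, for $h\in\cl N_O$ and $\phi\in C_c^\infty(O)$,
\[
\int\wh\phi(\lambda+\Sigma w)\,G(\lambda,w)\,\overline{\wh h(\lambda)}\,d\lambda=0\quad\text{for a.e. }w.
\]
Using rational intervals and countable dense sets of $h$ and $\phi$, we can choose one null set for all $O,h,\phi$. Replacing $\phi(s)$ by $e^{-is\Sigma w}\phi(s)$ gives \eqref{eq:slice}.

Let $\cl V_0$ consist of the $m\in\cl V$ for which $M_\pm(\zeta):=m(\pm e^\zeta)$ extend to entire functions with
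\begin{equation}\label{eq:growth}
|M_\pm(\zeta)|\le C_Ke^{|\Re\zeta|/2}\quad\text{on every strip }|\Im\zeta|\le K.
\end{equation}
This space has the same invariances as $\cl V$, and it is dense in $\cl V$. To see the density, average the dilates $m(e^a\,\cdot)$ against a centered Gaussian density in $a$ with small variance. The bound \eqref{eq:growth} for the average follows from the Cauchy-Schwarz inequality, because $m\in\cl M$ means $\int|m(\pm e^a)|^2e^{-|a|}da<\infty$.

\medskip\noindent\emph{Step 3: a functional equation.}
Let $m,n\in\cl V_0$, $m\neq0$, with entire functions $M_\pm,N_\pm$. We claim that, for both signs,
\begin{equation}\label{eq:det}
N_+(\zeta)M_-(\zeta\pm i\pi)=M_+(\zeta)N_-(\zeta\pm i\pi).
\end{equation}
Take $O=(b-2\epsilon,b+2\epsilon)\subset(0,1)$, $h\in\cl N_O$, and $\psi\in C_c^\infty(-\epsilon,\epsilon)$ with $\int\psi=0$. Put $\eta(\lambda)=e^{ib\lambda}\wh\psi(\lambda)\overline{\wh h(\lambda)}$. By \eqref{eq:growth} we have $m\eta\in L^1\cap L^2$. By \eqref{eq:V}, the function $s\mapsto\int e^{is\lambda}m\eta\,d\lambda$ vanishes for $|s|\le\epsilon$.

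Split this function into its parts on $s<0$ and $s>0$, and invert the Fourier transform. We get $m\eta=m^\uparrow+m^\downarrow$. The two terms lie in the Hardy spaces $H^2$ of the upper and lower half-plane respectively, and are bounded there by $C|\Im\lambda|^{-1/2}e^{-\epsilon|\Im\lambda|}$. Decompose $n\eta$ in the same way. Then
\[
n\,m^\uparrow-m\,n^\uparrow=m\,n^\downarrow-n\,m^\downarrow\quad\text{a.e.\ on }\R.
\]

Continue $m,n$ from $(0,\infty)$ as $M_+(\log\lambda)$ and $N_+(\log\lambda)$. The left side is then holomorphic in the upper half-plane, and the right side in the lower one. Their boundary values on $(0,\infty)$ agree in $L^2_{\rm loc}$. By Morera's theorem they form one holomorphic function $\Psi$ on $\Re\lambda>0$. Averaging over unit discs gives
\[
|\Psi(\lambda)|\le C|\lambda|^{1/2}e^{-\epsilon|\Im\lambda|},\qquad\Re\lambda\ge2.
\]
So $\Psi(\lambda)/\lambda$ is bounded on this half-plane, and $\int\log|\Psi(2+iy)|\,(1+y^2)^{-1}dy=-\infty$. A nonzero bounded holomorphic function has a finite logarithmic integral, so $\Psi=0$. The same argument applies on $(-\infty,0)$. In the upper half-plane we therefore have
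\[
N_+(\log\lambda)\,m^\uparrow=M_+(\log\lambda)\,n^\uparrow,\qquad N_-(\log\lambda-i\pi)\,m^\uparrow=M_-(\log\lambda-i\pi)\,n^\uparrow.
\]
If $m^\uparrow\not\equiv0$, this gives \eqref{eq:det} with the minus sign.

Suppose instead that $m^\uparrow\equiv0$ for every choice of $O,h,\psi$. Then $\int e^{ix\lambda}\wh\psi\,m\,\overline{\wh h}\,d\lambda=0$ for all $x\le0$. Integrate against a fixed nonzero $\chi\in C_c^\infty(-\infty,0)$, and let $\psi$ be the derivative of an approximate identity. We obtain $\int\lambda\wh\chi\,m\,\overline{\wh h}\,d\lambda=0$. By \eqref{eq:total} this forces $m=0$, a contradiction. The plus sign follows in the same way from $m^\downarrow$, with $\chi$ supported in $(1,\infty)$.

\medskip\noindent\emph{Step 4: solving the equation.}
The space $\cl V_0$ is nonzero by \eqref{eq:slice}, and it is spanned by its Hermitian elements. Let $m\ne0$ be one of them, so that neither $M_+$ nor $M_-$ vanishes identically. Apply \eqref{eq:det} with $n=m(e^a\,\cdot)$, $a\in\R$. The meromorphic functions $M_-(\zeta\pm i\pi)/M_+(\zeta)$ are then invariant under real translations, so they are nonzero constants.

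Hence $M_+(\zeta+2\pi i)=e^{2\pi iz}M_+(\zeta)$ for some $z\in\mathbb C$, and there is a Laurent expansion $M_+(\zeta)=\sum_{j\in\mathbb Z}c_je^{(z+j)\zeta}$. Cauchy's estimates and \eqref{eq:growth} give $c_j=0$ unless $|\Re z+j|\le1/2$. Equality is excluded because $m\in\cl M$. So exactly one term remains. The function $M_-$ has the same exponent, and $M_-=\overline{M_+}$ on $\R$, so the exponent is real. Thus
\[
m(\lambda)=c\,e^{i\theta\sgn\lambda}|\lambda|^{-\beta/2},\qquad c>0,\quad|\beta|<1.
\]
Any other nonzero Hermitian $n\in\cl V_0$ has this form, and so does $m+n$ unless it is zero. So $n$ has the same $\beta$. Then \eqref{eq:det} shows that it has the same $\theta$ modulo $\pi$. Hence $\cl V=\mathbb Cm$.

By \eqref{eq:slice}, $G(\lambda)/\prod_jm(\lambda_j)$ does not depend on $\lambda_1$. It is symmetric and Hermitian, so it is a nonzero real constant. Finally, for large $r$ the region $\lambda_1,\ldots,\lambda_{p-1}\in[r,2r]$, $|\Sigma\lambda|\le1$ contributes at least $cr^{p-1-p\beta}$ to the integral in \eqref{eq:Dob}. Therefore $\beta>1-1/p$, and (ii) holds.\qed

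\subsection{Proof of Theorem \ref{Thm:char}(b)}

Sufficiency follows from Corollary \ref{Cor:stable}. For necessity, suppose that $\beta_1\ge\cdots\ge\beta_p$ and $\beta_1>\beta_p$. By \eqref{eq:beta}, $\beta_1>1/2$. Put $a_j=\beta_j/2$, $b_j=a_1-a_j$ and $e_j(s)=(s-\cdot)_+^{a_j-1}/\Gamma(a_j)$. After multiplying $Z$ by a constant, we can write
\[
Z(t)=I_p^B\Big(\int_0^te_1(s)\otimes\cdots\otimes e_p(s)\,ds\Big).
\]
Define the Rosenblatt process $Y(t)=I_2^B(\int_0^te_1(s)^{\otimes2}ds)$.

The first lemma recovers $Y$ locally from $Z$. It is the reproduction property of quadratic variations, proved for Hermite processes in \cite{CTV} and for rough filtered versions of \eqref{eq:gen} in \cite{Assaad}. We prove the form that we need.

\begin{Lem}\label{Lem:QV}
There is $\gamma>0$ such that, for each $t\ge0$, as $\epsilon\downarrow0$,
\[
\epsilon^{\beta_1-2H-1}\int_0^t\big\{(Z(s+\epsilon)-Z(s))^2-\E Z(\epsilon)^2\big\}ds\longrightarrow\gamma Y(t)\quad\text{in }L^2.
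\]
\end{Lem}

\begin{proof}
Put $\xi(r)=(Z(r+1)-Z(r))^2-\E Z(1)^2$ and $\eta(r)=Y(r+1)-Y(r)$. By the diagram formula, $\E\xi(0)\xi(r)$ is a finite sum of integrals over two vertices in $[0,1]$ and two in $[r,r+1]$. Each vertex has legs $1,\ldots,p$, and legs of distinct vertices are paired. An edge from leg $i$ at $s$ to leg $j$ at $s'>s$ has weight
\[
\langle e_i(s),e_j(s')\rangle=C_{ij}(s'-s)^{a_i+a_j-1},\qquad C_{ij}>0.
\]
Because of the centering, at least two edges cross between the intervals. The edges within one interval have total weight at most $C|s-s'|^{\beta_*-1}$, which is integrable. A crossing edge has weight $C_{ij}r^{a_i+a_j-1}(1+o(1))$ uniformly as $r\to\infty$.

So the leading diagrams have exactly two crossing edges. These use one leg from each vertex, and each such leg has $a_j=a_1$. Let $\gamma>0$ be the sum, over the choices of one such leg at each of two vertices and the pairings of their other legs, of the integrated weight over $[0,1]^2$. Then
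\[
\E\xi(0)\xi(r)\sim2\gamma^2C_{11}^2r^{2\beta_1-2}.
\]
The same count gives this formula with $\gamma^2$ replaced by $\gamma$ for $\E\xi(0)\eta(r)$ and $\E\eta(0)\xi(r)$, and by $1$ for $\E\eta(0)\eta(r)$.

The stationary process $\xi-\gamma\eta$ therefore has covariance $o(r^{2\beta_1-2})$. Since $\beta_1>1/2$, its integral over $[0,N]$ has $L^2$ norm $o(N^{\beta_1})$. Also $\int_0^N\eta\,dr-Y(N)$ is bounded in $L^2$. Take $N=t/\epsilon$ and use the joint self-similarity of $(Z,Y)$, with indices $(H,\beta_1)$.
\end{proof}

The second lemma is a nonlinear antilocality statement. Let $J^ah(s)=\Gamma(a)^{-1}\int(s-y)_+^{a-1}h(y)dy$. We use two classical facts \cite[Theorems 5.3 and 6.1]{SKM}. First, $J^{a_j}$ is bounded from $L^2$ to $L^{q_j}$, where $1/q_j=1/2-a_j$. Second, if $v=J^bw$ with $w\in L^q$ and $1\le q<1/b$, then Marchaud's formula holds:
\begin{equation}\label{eq:March}
w(s)=\frac b{\Gamma(1-b)}\lim_{\delta\downarrow0}\int_{-\infty}^{s-\delta}\frac{v(s)-v(y)}{(s-y)^{1+b}}dy\quad\text{in }L^q.
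\end{equation}

Fix a nonzero $\psi\ge0$ in $C_c^\infty(-2,-1)$. The function $\rho(s)=\int\psi(y)(s-y)^{-1}dy$ is positive and analytic on $(-1,\infty)$. Say that a real $h\in L^2(\R)$ \emph{fits on} an interval $O\subset(0,1)$ if
\[
\prod_{j=1}^pJ^{a_j}h=0\quad\text{and}\quad(J^{a_1}h)^2=\rho^2\quad\text{a.e.\ on }O.
\]

\begin{Lem}\label{Lem:fit}
Some $h$ fits on $(0,1)$. There is $c_0>0$ such that any $h$ that fits on some $(\alpha,\omega)\subset(0,1)$ also fits on $(0,\omega)$ and satisfies $\|h\|\ge c_0$.
\end{Lem}

\begin{proof}
For each $j$ with $b_j>0$ define $h_j\in L^2(\R)$ by
\[
\wh h_j(\lambda)=\frac\pi{\sin\pi b_j}(-i\lambda)^{a_j}(i\lambda)^{b_j}\wh\psi(\lambda).
\]
The operator $J^a$ has multiplier $(-i\lambda)^{-a}$. So $J^{a_j}h_j$ is a multiple of the right-sided fractional derivative of $\psi$ of order $b_j$. It is nonzero, and it vanishes on $(-1,\infty)$. The Fourier transform of $J^{a_1}h_j$ is $(\pi\cot\pi b_j+i\pi\sgn\lambda)\wh\psi$, and $i\pi\sgn\lambda$ is the transform of $\mathrm{p.v.}\,1/x$. So $J^{a_1}h_j=\rho$ on $(-1,\infty)$. Thus $h_j$ fits on $(0,1)$.

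Now let $h$ fit on $O=(\alpha,\omega)$. Put $w_j=J^{a_j}h$ and $v=w_1$. Then $v=\varsigma\rho$ a.e.\ on $O$, for a measurable $\varsigma$ with values $\pm1$. If $b_j=0$, then $w_j=v\ne0$ a.e.\ on $O$. If $b=b_j>0$, then $v=J^bw_j$ and $q_j<1/b$. By \eqref{eq:March}, for a.e.\ $s\in O$,
\begin{multline}\label{eq:three}
\frac{\Gamma(1-b)}b\varsigma(s)w_j(s)=\int_\alpha^s\frac{(1-\varsigma(s)\varsigma(y))\rho(y)}{(s-y)^{1+b}}dy\\
+\int_\alpha^s\frac{\rho(s)-\rho(y)}{(s-y)^{1+b}}dy+\int_{-\infty}^\alpha\frac{\rho(s)-\varsigma(s)v(y)}{(s-y)^{1+b}}dy.
\end{multline}
The first integrand is nonnegative. The last two terms are locally bounded on $O$, since $\rho$ is smooth and $v\in L^{q_1}$.

Suppose that $\varsigma$ is not a.e.\ constant. Choose density points of $\{\varsigma=1\}$ and $\{\varsigma=-1\}$ in $O$. For each small $r$, continuity gives a point $x$ between them with $\int_{x-r}^x\varsigma=0$. For $s\in(x,x+r)$ we then have $\varsigma(y)=-\varsigma(s)$ on half of $(x-r,x)$. So the first term in \eqref{eq:three} is at least $cr^{-b}$. For small $r$, every $w_j$ is therefore nonzero a.e.\ on $(x,x+r)$. This contradicts $\prod_jw_j=0$.

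So $\varsigma$ is constant. Replacing $h$ by $-h$ if necessary, take $\varsigma=1$. Then \eqref{eq:three} shows that each $w_j$ is analytic on $O$; in the second term, substitute $y=s-(s-\alpha)r$ to see this. Hence $w_j=0$ on $O$ for some $j$ with $b=b_j>0$.

Put $w=w_j-J^{a_j}h_j\in L^{q_j}$. Both $w$ and $J^bw$ vanish on $O$. Consequently
\[
\int_{-\infty}^\alpha(s-y)^{b-1}w(y)dy=\frac1{\Gamma(1-b)}\int_0^\infty e^{-rs}r^{-b}\int_{-\infty}^\alpha e^{ry}w(y)\,dy\,dr
\]
vanishes on $O$, and by analyticity for all $s>\alpha$. Uniqueness of the Laplace transform, used twice, gives $w=0$ on $(-\infty,\alpha)$, hence on $(-\infty,\omega)$. It follows that $w_j=0$ and $v=\rho$ on $(0,\omega)$, so $h$ fits there. Finally, $J^{a_j}h_j$ is supported in $(-\infty,-1]$, so
\[
\|h\|\ge c\|w_j\|_{q_j}\ge c\|J^{a_j}h_j\|_{q_j}>0.
\]
Take $c_0$ to be the least of these finitely many bounds.
\end{proof}

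We can now finish the proof. Suppose that $Z'(t)=I_p^W(k_t)$ has the finite-dimensional distributions of $Z$ on $[0,1]$, with kernels of intersection type. The integrals in Lemma \ref{Lem:QV} are mean square Riemann integrals. So for $t<1$ the same expressions formed with $Z'$ converge in $L^2$ to a limit $\gamma Y'(t)$, and $(Z',Y')$ has the law of $(Z,Y)$ on $[0,1)$.

The variable $Y'(t)$ lies in the sum of the chaoses of $W$ of orders $2,4,\ldots,2p$. It has the law of $Y(t)$, so \eqref{eq:tail} gives $Y'(t)=I_2^W(l_t)$ for a symmetric kernel $l_t$. For $s,t\in O\subset(0,1)$, the increment $Y'(t)-Y'(s)$ is a function of the increments of $Z'$ in $O$. By \eqref{eq:EO} it is measurable with respect to the restriction of $W$ to $E_O$. Hence $l_t-l_s$ vanishes a.e.\ off $(E_O)^2$.

Say that $h'\in L^2(\mu)$ \emph{fits on} $O$ if, for all rational $s<t$ in $O$,
\[
\langle k_t-k_s,h'^{\otimes p}\rangle=0,\qquad\langle l_t-l_s,h'^{\otimes2}\rangle=\int_s^t\rho(x)^2dx.
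\]
For the kernels of $(Z,Y)$, these conditions are equivalent to the earlier definition. Apply Lemma \ref{Lem:LDP} in both directions to the processes at rational times. It shows that all assertions of Lemma \ref{Lem:fit} hold in $L^2(\mu)$, with the same $c_0$. In addition, the supports of the kernels show that if $h'$ fits on $O$, then so does $h'1_{E_O}$.

Let $h'$ fit on $(0,1)$. Take finitely many intervals $O_1,\ldots,O_N\subset(0,1)$ with rational endpoints, ordered so that their right endpoints satisfy $\omega_1\ge\cdots\ge\omega_N$. By induction on $n$, the function $h'1_{E_{O_1}\cap\cdots\cap E_{O_n}}$ fits on $O_n$, hence on $(0,\omega_n)$, which contains $O_{n+1}$. Therefore
\[
\|h'1_{E_{O_1}\cap\cdots\cap E_{O_N}}\|\ge c_0.
\]
As the finite family increases to all rational intervals, the left side tends to $0$ by \eqref{eq:EO}. This contradiction completes the proof.\qed

\end{document}
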